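\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{The Cox-Hobson class of Skorokhod embeddings:\\ a direct martingale proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cox and Hobson used variably skewed Brownian motion to build a class of
Skorokhod embeddings containing those of Az\'ema-Yor and Vallois. We give
a short, self-contained proof of their theorem. One explicit martingale
yields the law of the stopped process, uniform integrability and the
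finiteness of the stopping time. One estimate yields strong existence and
uniqueness for the skewed process. Neither excursion theory nor weak
solutions are needed.
\end{abstract}

\section{Introduction}
A Skorokhod embedding is an answer to the following question, which goes
back to \citet{Skorokhod:65}:
\begin{quote}
How should a Brownian motion $B$, started at zero, be stopped so that its
final position $B_T$ has a prescribed centred law $\mu$?
\end{quote}
The stopping time $T$ is a UI-embedding if, in addition,
$(B_{t\wedge T})_{t\ge0}$ is uniformly integrable. \citet{Obloj:04} surveys
the classical solutions. Among them, the rule of \citet{AzemaYor:79}
compares $B$ with a function of its maximum, and the rules of
\citet{Vallois:83,Vallois:92} compare it with two functions of its local
time at zero.

\citet{CoxHobson:07} found a common generalisation. From a curve $\gamma$
in the potential picture of \citet{ChaconWalsh:76} they obtain a
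$1$-Lipschitz function $G$ and two boundaries $a,b$. They then solve
\begin{equation}\label{eqn:X}
X_t = B_t - G(L^X_t),
\end{equation}
where $L^X$ is the symmetric local time of $X$ at zero, and stop when $X_t$
leaves $(b(L^X_t),a(L^X_t))$. Their main theorem says that every admissible
curve gives a UI-embedding of $\mu$. (It is Theorem~11 of the arXiv version,
to which all our comments refer.)

The only proof of this theorem that we know is the original one, which has
three parts. First, \eqref{eqn:X} is solved. A weak solution is built by a
time change, the pathwise uniqueness proof of \citet{Barlowetal:00} is
carried over from $|G'|<1$ to $|G'|\le1$, and an extension of the
Yamada-Watanabe theorem is invoked. Next, excursion theory for $X$ gives the
law of $L^X_T$, and a further integration gives the tails of $B_T$. Finally,
uniform integrability is deduced from the criterion of
\citet{AzemaGundyYor:80}, the Az\'ema-Yor case being quoted separately.

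We replace the last two parts by one martingale. Each point of $\gamma$
singles out a central portion of $\mu$, which is the mass still to be
embedded. Given a test function $f$, draw the broken line that agrees with
$f$ at the two boundaries and equals the average of $f$ over this portion at
its barycentre. Evaluated at $B_t$, the broken line is a martingale, and it
ends at $f(B_T)$. Jensen's inequality then gives uniform integrability and
Fatou's lemma gives the law. No distribution has to be computed.

We replace the first part by a direct limit. When $G$ is a zigzag with slopes
$\pm1$, the solution of \eqref{eqn:X} can be written down. An integration by
parts shows that solutions depend continuously on $G$ in the uniform norm,
and this gives existence and uniqueness together. From stochastic calculus we
use only integration by parts, Tanaka's formula, Skorokhod's reflection lemma
and Doob's martingale theorems.

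Several of the ideas have earlier sources. The description of an embedding by
the conditional law of $B_T$ is due to \citet{Eldan:16}; see also
\citet{CoxKallblad:17}. The closest work is \citet{BCHK:17}, where it is shown
that a terminating measure-valued martingale has a uniformly integrable mean
with the right terminal law, and where the conditional law is written down
for the Az\'ema-Yor embedding. Our martingale extends that formula to every
admissible curve. We verify it with the balayage formula of Az\'ema and Yor
\citep[Section~VI.4]{RevuzYor:99}. Martingales of this type, and the use of
quantiles to handle atoms, appear in the study of Vallois' embedding by
\citet{CoxHobsonObloj:08}. The logarithmic cut-off in Lemma~\ref{lem:stable}
is the device of \citet{YamadaWatanabe:71}, and the use of bounded variation
there is in the spirit of \citet{Nakao:72} and \citet{LeGall:84}. For the
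approximation in law of skew Brownian motion by reflecting motions which change
sides, see \citet{BobrowskiRatajczyk:24}.

Section~\ref{sec:construction} recalls the construction and proves the
deterministic facts we need. In Section~\ref{sec:verification} we solve
\eqref{eqn:X} (Theorem~\ref{thm:strong}) and then prove the embedding theorem
(Theorem~\ref{thm:embeds}). Section~\ref{sec:examples} looks at three
particular curves.

\section{The Construction}\label{sec:construction}

Let $\mu$ be an integrable, centred probability measure on $\R$. We leave
aside $\mu=\delta_0$, for which $T=0$. The function
\[
c(x)=\int_\R |y-x|\,\mu(dy)
\]
is convex and $1$-Lipschitz, and $c(x)-|x|$ is non-negative and vanishes at
$\pm\infty$.

Let $0<\zeta\le\infty$ and let $\gamma=(F,h):[0,\zeta)\to\R^2$ be locally
absolutely continuous. Write $g(s)=c(F(s))-h(s)$ for its vertical distance
below $c$, and put
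\begin{equation}\label{eqn:RS}
R(s)=\inf_{x>F(s)}\frac{c(x)-h(s)}{x-F(s)},\qquad
S(s)=\sup_{x<F(s)}\frac{c(x)-h(s)}{x-F(s)}.
\end{equation}
We often omit the argument $s$. The curve is \emph{admissible} if
\begin{enumerate}
\item $\gamma(0)=(0,0)$ and $\gamma'\ne0$ almost everywhere;
\item $g>0$ on $[0,\zeta)$ and $g(s)\to0$ as $s\uparrow\zeta$;
\item $h'\ge\max(RF',SF')$ almost everywhere.
\end{enumerate}
These are the hypotheses of Cox and Hobson, with $\zeta$ the parameter at
which $\gamma$ reaches the graph of $c$, possibly at infinity. Fix an
admissible curve.

We first describe the tangents from $\gamma(s)$ to $c$. Wherever $h<F$ we have
$R=1$, and so $h'\ge F'$. Hence $h-F$ never becomes negative, and by symmetry
$h\ge|F|$. By convexity,
\begin{equation}\label{eqn:slopes}
-1\le S\le c'_-(F)\le c'_+(F)\le R\le 1,
\end{equation}
and the lines through $\gamma(s)$ with slopes $R$ and $S$ lie below $c$. If
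$R<1$, the infimum in \eqref{eqn:RS} is attained. Then $R>c'_+(F)$, and the
first line touches $c$ to the right of $F$; let $\theta$ be the largest point
of contact. If $R=1$, then $h=F$, the line is the asymptote $y=x$, and we put
$\theta=\infty$. In the same way $\phi<F$ is the smallest point of contact of
the second line, with $\phi=-\infty$ if $S=-1$. In every case $S<R$. Since $c$
and the two lines are $1$-Lipschitz,
\begin{equation}\label{eqn:gap}
\theta-F\ge g/2,\qquad F-\phi\ge g/2.
\end{equation}

Define
\[
p_+=\frac{h'-RF'}{R-S},\qquad p_-=\frac{h'-SF'}{R-S}.
\]
Almost everywhere, $p_--p_+=F'$, and by admissibility $p_\pm\ge0$ and
$p_++p_->0$. The next identities are those of Lemma~2 of
\citet{CoxHobson:07}; we obtain them from a single inequality.

\begin{lemma}\label{lem:RS}
The functions $R$ and $S$ are locally absolutely continuous, and almost
everywhere
\[
-(\theta-F)R'=(R-S)p_+,\qquad (F-\phi)S'=(R-S)p_-.
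\]
Where $\theta=\infty$ the first identity means $R'=p_+=0$, and where
$\phi=-\infty$ the second means $S'=p_-=0$. In particular $R$ is
non-increasing and $S$ is non-decreasing.
\end{lemma}

\begin{proof}
Suppose $R(s)<1$. At the point $\theta(s)$, the line through $\gamma(u)$ with
slope $R(u)$ is at most $c$, with equality when $u=s$. That is,
\begin{equation}\label{eqn:envelope}
\bigl(R(u)-R(s)\bigr)\bigl(\theta(s)-F(s)\bigr)
\le R(u)\bigl(F(u)-F(s)\bigr)-\bigl(h(u)-h(s)\bigr).
\end{equation}
By \eqref{eqn:gap},
$R(u)-R(s)\le 2\bigl(|F(u)-F(s)|+|h(u)-h(s)|\bigr)/g(s)$, and this bound is
trivial when $R(s)=1$. Exchanging $u$ and $s$ shows that $R$ is locally
absolutely continuous. Now take $s>0$ at which $R$, $F$ and $h$ are
differentiable. If $R(s)<1$, divide \eqref{eqn:envelope} by $u-s$ and let
$u\to s$ from each side. If $R(s)=1$, the non-negative functions $1-R$ and
$h-F$ vanish at $s$, and hence so do their derivatives. The argument for $S$
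is symmetric.
\end{proof}

Set $H(s)=\int_0^s(p_++p_-)\,du$ for $0\le s\le\zeta$; the value $H(\zeta)$ may
be infinite. Then $H$ is continuous and strictly increasing, and $|F'|\le H'$.
For $l=H(s)<H(\zeta)$, the functions of Cox and Hobson are
\begin{equation}\label{eqn:Gab}
G(l)=F(s),\qquad a(l)=\theta(s)-F(s),\qquad b(l)=\phi(s)-F(s).
\end{equation}
Thus $G(0)=0$ and $G$ is $1$-Lipschitz. If $H(\zeta)<\infty$, we extend $G$
continuously by a constant and put $a=b=0$ on $[H(\zeta),\infty)$. This makes
explicit the convention that the process is stopped when the curve ends.

We now introduce the mass still to be embedded. Let $Q:(-1,1)\to\R$ be a
non-decreasing function which carries the uniform law to $\mu$, that is, a
rescaled quantile function. Put $Q(1+)=\infty$ and $Q((-1)-)=-\infty$. For
$s<\zeta$, let $\mu_s$ be the image under $Q$ of the uniform law on
$(S(s),R(s))$. Since $R(0)=1$ and $S(0)=-1$, we have $\mu_0=\mu$.

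\begin{lemma}\label{lem:mus}
We have $\theta=Q(R+)$ and $\phi=Q(S-)$. The measure $\mu_s$ is carried by
$[\phi(s),\theta(s)]$, has mean $F(s)$, and satisfies
\begin{equation}\label{eqn:spread}
\int|y-F(s)|\,\mu_s(dy)\le 2\bigl(H(\zeta)-H(s)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $r\in[-1,1]$ the line
\[
\ell_r(x)=\half\int_{-1}^r\bigl(x-Q(v)\bigr)\,dv
+\half\int_r^1\bigl(Q(v)-x\bigr)\,dv
\]
has slope $r$. It lies below $c(x)=\half\int_{-1}^1|x-Q(v)|\,dv$, with equality
exactly when $Q(r-)\le x\le Q(r+)$, and $\ell_{\pm1}(x)=\pm x$. So the two
tangents from $\gamma(s)$ are $\ell_R$ and $\ell_S$, which gives the claims
about $\theta$, $\phi$ and the support. Subtracting and averaging the equations
$\ell_R(F)=h$ and $\ell_S(F)=h$ gives
\[
\int_S^R(Q-F)\,dv=0,\qquad
g=\half\int_S^R|Q-F|\,dv=\frac{R-S}{2}\int|y-F|\,\mu_s(dy).
\]
The first equation identifies the mean. By \eqref{eqn:slopes}, almost
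everywhere
\[
-g'\le h'-\min(RF',SF')\le(R-S)H'.
\]
As $R-S$ is non-increasing and $g(\zeta-)=0$, integration over $(s,\zeta)$ gives
$g(s)\le(R(s)-S(s))(H(\zeta)-H(s))$. By the second equation this is
\eqref{eqn:spread}.
\end{proof}

By a \emph{test function} we mean a $1$-Lipschitz function $f:\R\to[0,\infty)$.
Given one, put
\[
m(s)=\int f\,d\mu_s,\qquad k_+=\frac{f(\theta)-m}{\theta-F},\qquad
k_-=\frac{f(\phi)-m}{F-\phi},
\]
with $k_+=1$ where $\theta=\infty$ and $k_-=1$ where $\phi=-\infty$. The broken
line of the Introduction is
\[
f_s(x)=m(s)+k_+(s)\,(x-F(s))^++k_-(s)\,(x-F(s))^-.
\]
It equals $m(s)$ at $F(s)$, and it agrees with $f$ at the finite endpoints of
$(\phi(s),\theta(s))$. Hence $f_s\ge0$ on this interval. If $f$ is convex, then
$m\ge f(F)$ by Jensen's inequality, and so $f_s\ge f$ on this interval.

\begin{lemma}\label{lem:drift}
We have $|k_\pm|\le1$. The function $m$ is locally absolutely continuous, and
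$m'+k_+p_++k_-p_-=0$ almost everywhere.
\end{lemma}

\begin{proof}
For finite $\theta$, Lemma~\ref{lem:mus} gives
$|f(\theta)-m|\le\int(\theta-y)\,\mu_s(dy)=\theta-F$, and likewise for $\phi$.
Next, $(R-S)m=\int_S^R f(Q(v))\,dv$. Since $R$ and $S$ are monotone and locally
absolutely continuous, the substitutions $v=R(u)$ and $v=S(u)$ turn the right
side into $2m(0)+\int_0^s\bigl(f(\theta)R'-f(\phi)S'\bigr)du$, where a term with
an infinite endpoint is zero. Differentiating and using Lemma~\ref{lem:RS},
\[
(R-S)m'=\bigl(f(\theta)-m\bigr)R'-\bigl(f(\phi)-m\bigr)S'
=-(R-S)(k_+p_++k_-p_-).\qedhere
\]
\end{proof}

\section{The Verification}\label{sec:verification}

We construct $X$ from $B$, and then identify the law of $B_T$. Filtrations
satisfy the usual conditions. We take $\sgn(0)=0$, so that Tanaka's formula for
a continuous semimartingale started at zero reads $|X|=\int\sgn(X)\,dX+L^X$.

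\begin{theorem}\label{thm:strong}
Let $G:[0,\infty)\to\R$ be $1$-Lipschitz with $G(0)=0$. Then \eqref{eqn:X} has a
solution adapted to the filtration $(\Fc_t)$ of $B$, and solutions are pathwise
unique.
\end{theorem}

It helps to remove the local time from the equation. Call a continuous
martingale $W$ with $\E W_t^2\le t$ for all $t\ge0$ a \emph{driver} for $G$ if
\begin{equation}\label{eqn:driver}
|B_t-G(L_t)|=L_t-W_t,\qquad\text{where } L_t=\max_{u\le t}W_u .
\end{equation}
Given a driver, put $X=B-G(L)$. The measures $dL$ and $dG(L)$ are carried by
$\{L=W\}=\{X=0\}$, so Tanaka's formula becomes
\begin{equation}\label{eqn:tanaka}
|X_t|=\int_0^t\sgn(X)\,dB+L^X_t .
\end{equation}
Comparing finite variation parts in \eqref{eqn:driver} and \eqref{eqn:tanaka}
gives $L^X=L$, so $X$ solves \eqref{eqn:X}. Conversely, any solution of
\eqref{eqn:X} satisfies \eqref{eqn:tanaka}, with $dL^X$ carried by $\{X=0\}$.
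Skorokhod's lemma \citep[Lemma~VI.2.1]{RevuzYor:99} then says that $L^X$ is the
running maximum of $W=-\int\sgn(X)\,dB$, so this $W$ is a driver. It is
therefore enough to show that there is exactly one driver, and that it is
adapted to $(\Fc_t)$. Both facts come from the following estimate.

\begin{lemma}\label{lem:stable}
Let $W$ and $\tilde W$ be drivers, in the same filtration, for $1$-Lipschitz
functions $G$ and $\tilde G$. If $\sup|G-\tilde G|\le\eps$, where $0<\eps<1$,
then
\[
\E|W_t-\tilde W_t|\le 6\sqrt\eps+\frac{24\sqrt t}{\log(1/\eps)}.
\]
\end{lemma}

\begin{proof}
Put $N=W-\tilde W$ and $D=L-\tilde L$. By \eqref{eqn:driver},
$|N-D|\le|G(L)-\tilde G(\tilde L)|\le|D|+\eps$. Hence
\[
|N|\le2|D|+\eps,\qquad N\sgn(D)\ge-\eps .
\]
Let $\eta=2/\log(1/\eps)$. Let $\psi$ be the odd Lipschitz function with
$\psi'(x)=\eta/|x|$ for $\eps<|x|<\sqrt\eps$ and $\psi'(x)=0$ otherwise. Then
$|\psi|\le1$, and $\psi(x)=\sgn(x)$ for $|x|\ge\sqrt\eps$. It follows that
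\[
|N\psi'(D)|\le3\eta,\qquad |N|\le N\psi(D)+6\sqrt\eps;
\]
for the second bound, note that $|N|\le3\sqrt\eps$ when $|D|<\sqrt\eps$. Since
$D$ is continuous and of finite variation,
\[
N_t\psi(D_t)=\int_0^t\psi(D)\,dN+\int_0^tN\psi'(D)\,dD .
\]
The first integral has mean zero, and the second is at most
$3\eta(L_t+\tilde L_t)$. Finally, $\E L_t$ and $\E\tilde L_t$ are at most
$2\sqrt t$ by Doob's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
For uniqueness, take $\tilde G=G$ and let $\eps\downarrow0$.

For existence, let $G_n$ be the continuous function with $G_n(0)=0$ whose slope
$e_j$ on $[j/n,(j+1)/n]$ is $1$ if $G_n(j/n)\le G(j/n)$ and $-1$ otherwise. By
induction on $j$, $|G_n-G|\le2/n$. Let $\rho_0=0$, let $\rho_{j+1}$ be the first
time after $\rho_j$ at which $B=G_n((j+1)/n)$, and set
\[
W^n_t=j/n+e_j(B_t-B_{\rho_j}),\qquad \rho_j\le t\le\rho_{j+1}.
\]
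The times $\rho_j$ increase to infinity, and $W^n$ is a Brownian motion. On
$[\rho_j,\rho_{j+1}]$ its running maximum $L^n$ lies in $[j/n,(j+1)/n]$, so that
$B-G_n(L^n)=e_j(W^n-L^n)$. Thus $W^n$ is a driver for $G_n$.

By Lemma~\ref{lem:stable}, $(W^n_t)_n$ is Cauchy in $L^1$ for each $t$. By Doob's
maximal inequality a subsequence converges almost surely, uniformly on compact
sets, to a continuous $(\Fc_t)$-martingale $W$. The bound $\E W_t^2\le t$ and
the identity \eqref{eqn:driver} pass to the limit.
\end{proof}

Now take $G$, $a$ and $b$ from \eqref{eqn:Gab}, let $X$ solve \eqref{eqn:X}, and
write $L=L^X$. Let $\sigma=\inf\{t:L_t\ge H(\zeta)\}$ be the time, possibly
infinite, at which the curve ends. For $t<\sigma$ put $Y_t=H^{-1}(L_t)$, so that
$X_t=B_t-F(Y_t)$.

\begin{definition}
The Cox-Hobson stopping time associated with $\gamma$ is
\[
T=\inf\{t\ge0: X_t\notin(b(L_t),a(L_t))\}.
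\]
\end{definition}

This is a stopping time of $(\Fc_t)$, by Theorem~\ref{thm:strong}. We have
$T\le\sigma$, and $\phi(Y_t)<B_t<\theta(Y_t)$ for $t<T$.

\begin{prop}\label{prop:mart}
For every test function $f$ there is a continuous martingale $M$ such that
$M_0=\int f\,d\mu$, $M_t=f_{Y_t}(B_t)$ for $t<\sigma$, and $M_T=f(B_T)$ on
$\{T<\infty\}$.
\end{prop}

\begin{proof}
Since $X^\pm=\half(|X|\pm X)$ and $p_\pm=\half(H'\mp F')$, equations
\eqref{eqn:X} and \eqref{eqn:tanaka} give
\[
X^\pm_t=\half\int_0^t(\sgn X\pm1)\,dB+\int_0^{Y_t}p_\pm\,ds,\qquad t<\sigma .
\]
For bounded Borel $k$ we have the balayage formula
$k(L_t)X^\pm_t=\int_0^tk(L)\,dX^\pm$. Indeed, for $k\in C^1$ this is integration
by parts, because $X^\pm\,dL=0$, and the monotone class theorem extends it.
Apply it to $k_\pm\circ H^{-1}$, extended by zero. For $t<\sigma$ we obtain
\begin{align*}
f_{Y_t}(B_t)&=m(Y_t)+k_+(Y_t)X_t^++k_-(Y_t)X_t^-\\
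&=m(0)+\half\sum_\pm\int_0^{t\wedge\sigma}k_\pm(Y)(\sgn X\pm1)\,dB
+\int_0^{Y_t}(m'+k_+p_++k_-p_-)\,ds .
\end{align*}
By Lemma~\ref{lem:drift} the last integral vanishes and the stochastic
integrands are bounded. The remaining terms define a continuous martingale $M$
for all $t\ge0$.

Suppose $T<\sigma$. By \eqref{eqn:gap}, $a$ and $b$ are bounded away from zero
near $L_T$, so $X_T\ne0$. Hence $Y$ is constant near $T$, and by continuity $B_T$
is an endpoint of $(\phi(Y_T),\theta(Y_T))$. There $f_{Y_T}$ agrees with $f$.

Suppose $T=\sigma<\infty$. Then $L_\sigma=H(\zeta)$ and $X_\sigma=0$. By
\eqref{eqn:spread}, as $t\uparrow\sigma$,
\[
|M_t-f(B_t)|\le|m(Y_t)-f(F(Y_t))|+2|X_t|
\le2\bigl(H(\zeta)-L_t\bigr)+2|X_t|\to0.\qedhere
\]
\end{proof}

\begin{theorem}[Cox and Hobson]\label{thm:embeds}
For every admissible curve, $T$ is almost surely finite, $B_T$ has law $\mu$, and
$(B_{t\wedge T})_{t\ge0}$ is uniformly integrable.
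\end{theorem}

\begin{proof}
If the test function $f$ is convex, then $f(B_{t\wedge T})\le M_{t\wedge T}$.
Taking $f(x)=(|x|-K)^+$ gives
\[
\sup_t\E\bigl(|B_{t\wedge T}|-K\bigr)^+\le\int(|y|-K)^+\,\mu(dy),
\]
and the right side tends to zero as $K\to\infty$. So the martingale
$B_{t\wedge T}$ is uniformly integrable. It therefore converges, and since
Brownian paths do not, $T<\infty$ almost surely.

For any test function, $M_{t\wedge T}$ is non-negative and tends to $f(B_T)$, so
$\E f(B_T)\le\int f\,d\mu$ by Fatou's lemma. When $0\le f\le1$, the same
inequality for $1-f$ forces equality. Such functions determine a probability
measure, so $B_T$ has law $\mu$.
\end{proof}

\begin{remark}\label{rem:conditional}
Since $\E M_T=M_0$, the non-negative martingale $M_{t\wedge T}$ is closed by
$f(B_T)$. Hence $\E[f(B_T)\mid\Fc_t]=f_{Y_t}(B_t)$ on $\{t<T\}$. When the
boundaries are finite, this says that the conditional law of $B_T$ is a mixture
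of $\mu_{Y_t}$ and a point mass at the boundary on the side of $F(Y_t)$ where
$B_t$ lies. The weights are those which give the mixture mean $B_t$.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{remark}
Let $F\equiv0$ and $h(s)=s$, with $\zeta=c(0)$. Then $G\equiv0$ and $X=B$, and
$T$ is the embedding of \citet{Vallois:92} with shrinking boundaries. Every
$\mu_s$ is centred. If $\mu$ has an atom at zero, then $R-S\ge2\mu(\{0\})$ by
\eqref{eqn:slopes}, so $H(\zeta)<\infty$. The atom is embedded on the event
$\{T=\sigma\}$.
\end{remark}

\begin{remark}
Let $F(s)=h(s)=s$, with $\zeta$ the supremum of the support of $\mu$. Then $R=1$,
$p_+=0$ and $p_-=1$, so $G(l)=l$ for $l<\zeta$. Up to time $\sigma$ the driver is
$B$ itself, and $Y$ is its running maximum. By Lemma~\ref{lem:mus}, $\mu_s$ is
the upper tail of $\mu$ with mean $s$, so $\phi$ is an inverse of the barycentre
function and $T$ is the Az\'ema-Yor time. The formula in
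Remark~\ref{rem:conditional} becomes the one in Section~3 of \citet{BCHK:17}.
\end{remark}

\begin{remark}
Let $F(s)=s\wedge x$ and $h(s)=s$, where $x>0$ and $\mu((x,\infty))>0$. Cox and
Hobson use this curve to maximise convex functions of the local time at $x$.
Their estimate for uniform integrability relies on the length of
$\{l:\theta(H^{-1}(l))\ge y\}$ tending to zero as $y\to\infty$. Here
$\theta=\infty$ on $[0,x]$, so that estimate needs a supplement. The proof of
Theorem~\ref{thm:embeds} covers this curve as it stands.
\end{remark}

\end{document}
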